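\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
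\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}

\begin{document}

\title{Existence of stable objects on Enriques Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an existence theorem for Bridgeland semi-stable objects on the
Calabi--Yau threefold attached to an Enriques surface and an elliptic curve.
Outside a set of density zero, a class is semi-stable over the whole stringy
K\"ahler moduli space if and only if its two Mukai vectors span a positive
definite plane with the correct orientation.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Enriques surface. Its Mukai lattice $\Lambda:=v(K(X))$ is
unimodular of signature $(2,10)$. By the work of Kim, Nuer and Yoshioka, the
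existence of stable sheaves on $X$ is a numerical question (see \cite{Y1},
\cite{Y2}). In particular a vector $v$ with $\langle v^2\rangle>0$ is
represented by a semi-stable object for every stability condition in the
distinguished component $\Stab^\dagger(X)$ (\cite{N}, \cite{NY}).
Our aim is a statement of this kind in dimension 3.

Let $\varpi:\wt X\to X$ be the K3 cover, $\iota$ its involution and $(C,o)$ an
elliptic curve. The \emph{Enriques Calabi--Yau threefold} is the free quotient
$$
\pi:W:=\wt X\times C\longrightarrow Y:=W/\langle(\iota,-1)\rangle .
$$
It satisfies $K_Y=0$ and $H^1(Y,\cO_Y)=0$. There is a projection $f:Y\to X$, and
the point $o$ defines a section $j:X\to Y$. The class of $E\in\D(Y)$ is the pair
$$
(v,w):=\big(v(\mathbf Lj^*E),\,v(\mathbf Rf_*E)\big)\in\Gamma:=\Lambda\oplus\Lambda .
$$
It carries the same information as the Chern character of $E$.

The central charge of $\sigma\in\Stab^\dagger(X)$ is $\langle\mho,\;\rangle$ with
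$\mho\in P^+$. Here $P^+\subset\Lambda_\C$ is the connected component, containing
the vectors $e^{\beta+i\omega}$ with $\omega$ ample, of the set of vectors whose
real and imaginary parts span a positive definite plane.
Let $\HH$ be the upper half plane. The product construction of Liu \cite{Liu}
extends to a family of stability conditions $\fs$ on $Y$, parametrized by a
connected covering space $\cS$ of $\Stab^\dagger(X)\times\HH$, with
\begin{equation}\label{eq:Z}
Z_\fs(v,w)=\langle\mho,\,w-\tau v\rangle,\qquad \mho\in P^+,\ \tau\in\HH
\end{equation}
(Proposition \ref{prop:family}). Up to the action of $\C$, the locus
$\langle\mho^2\rangle=0$ covers the stringy K\"ahler moduli space of $Y$, which
was described in \cite{FHSV}. We write $\cM_\fs(\gamma)^{ss}$ for the collection
of $\fs$-semi-stable objects of class $\gamma$.

The counterpart of the condition $\langle v^2\rangle>0$ is given by the open cone
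$$
\cC:=\{(v,w)\in\Gamma_\R\mid w+iv\in P^+\},
$$
whose elements we call \emph{positive}. Thus $\cC$ is one of the two components of
the set defined by $\langle v^2\rangle>0$ and
$\langle v^2\rangle\langle w^2\rangle-\langle v,w\rangle^2>0$.
These are the charges which have an attractor point in the sense of Moore
\cite{Mo}. It is predicted that a charge with a regular attractor point is carried
by a stable object (\cite{Mo}, \cite{De}; see \cite{DRY} for a version for
sheaves). We prove the following form of this prediction. Fix a norm on $\Gamma_\R$.

\begin{thm}\label{thm:main}
Let $X$ be any Enriques surface and $C$ any elliptic curve.
\begin{enumerate}
\item[(1)]
If a positive class $\gamma\in\Gamma$ is admissible (an explicit lattice condition,
see Definition \ref{defn:adm}), then $\cM_\fs(\gamma)^{ss}\ne\emptyset$ for every
$\fs\in\cS$. If moreover $\gamma$ is primitive and $\fs$ is very general, then these
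objects are stable.
\item[(2)]
Almost all positive classes are admissible: the proportion of admissible ones among
the positive $\gamma\in\Gamma$ with $\|\gamma\|\le R$ tends to $1$ as $R\to\infty$.
\item[(3)]
Conversely, assume that $\gamma=(v,w)$ satisfies
$\langle v^2\rangle\langle w^2\rangle\ne\langle v,w\rangle^2$ and that
$\cM_\fs(\gamma)^{ss}\ne\emptyset$ for every $\fs\in\cS$. Then $\gamma$ is positive.
\end{enumerate}
\end{thm}

We know of no earlier result which gives semi-stable objects over the whole
K\"ahler moduli space, for a set of classes of positive density, on a projective
Calabi--Yau threefold with $b_1=0$.

Away from the attractor point, there are no arithmetic exceptions. For $\fs\in\cS$
let $\Pi_\fs$ be the real plane
$\{(v,w)\mid w-\bar\tau v\in\C\mho\}$ in $\Gamma_\R\cong\R^{24}$.
Its non-zero elements are the classes for which $\fs$ is an attractor point.

\begin{thm}\label{thm:large}
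Let $\cK\subset\cC\times\cS$ be a compact set such that $\xi\notin\Pi_\fs$ for all
$(\xi,\fs)\in\cK$. Then there is a constant $R_0$ such that
$\cM_\fs(\gamma)^{ss}\neq\emptyset$ whenever $\gamma\in\Gamma$ and
$(\gamma/R,\fs)\in\cK$ for some $R\ge R_0$.
\end{thm}

Both theorems concern complexes, and we make no claim about Gieseker stability.
We also do not decide whether every positive class with a regular attractor point
is semi-stable everywhere.

The proof has two parts. We first show that non-emptiness spreads outward along
attractor flows (Theorem \ref{thm:flow}). This is the existence statement in the
split flow picture of Denef \cite{De}. The obstacle to regluing the stable factors
at a wall is that a rigid factor may be repeated. On $Y$ it can be removed, since
$F^{\oplus2}$ has the same class as $\pi_*\pi^*F$, and $\pi^*F$ moves on $W$.
We then construct objects near the attractor point. The plane spanned by $v$ and $w$
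contains a non-obtuse lattice triangle, and by unimodularity its orthocenter is the
projection of a vector of $\Lambda$. This splits $\gamma$ into three classes which
come from the surface and have exactly the same phase. A dimension estimate of the
type used in \cite{Y2} makes them stable, and they can be glued on every side of the
attractor point. Cyclic configurations of three constituents are familiar from
\cite{DM}, and the description of attractor flows by straight lines from \cite{De}
and \cite{KS}.

\vspace{1pc}

{\it Notation.}
For $x\in\Lambda$ and $e=(r,d)\in\Z^2$, we set $x\otimes e:=(rx,dx)\in\Gamma$.
By the Riemann--Roch theorem on $W$, the Euler form of $Y$ is
\begin{equation}\label{eq:chi}
\chi((v,w),(v',w'))=\langle w,v'\rangle-\langle v,w'\rangle .
\end{equation}
Hence $\chi(x\otimes e,x'\otimes e')=-\langle x,x'\rangle\det(e,e')$.
If $P\subset\Lambda_\R$ is a positive definite plane, then $y=y^P+y^\perp$ denotes
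the orthogonal decomposition, and $|y|:=|\langle y^2\rangle|^{1/2}$ on $P$ and on
$P^\perp$. The \emph{stable factors} of an object are the Jordan--H\"older factors of
its Harder--Narasimhan factors. Its \emph{mass} is the sum of $|Z|$ over these factors.

\subsection{Stability conditions}\label{subsect:stab}

We use the following results on $X$; see \cite{MMS}, \cite{N} and \cite[sect.~3]{NY}.
\begin{enumerate}
\item[(S1)]
The map $\sigma\mapsto\mho$ makes $\Stab^\dagger(X)$ a covering space of
$P_0^+:=P^+\setminus\bigcup_\delta\delta^\perp$, where $\delta$ runs over a set of
vectors of $\Lambda$ with $\langle\delta^2\rangle=-1,-2$.
\item[(S2)]
Every $\sigma\in\Stab^\dagger(X)$ is induced by an $\iota$-invariant stability
condition on $\wt X$ with the support property, which depends continuously on
$\sigma$. Thus $A$ is semi-stable if and only if $\varpi^*A$ is. We normalize the
central charge by $Z(\varpi^*A)=Z(A)$.
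\item[(S3)]
The $\sigma$-semi-stable objects of Mukai vector $x$ and of a fixed phase form an
algebraic stack $\cM_\sigma(x)^{ss}$ of finite type, open in the stack of complexes.
It is non-empty if $\langle x^2\rangle>0$.
\end{enumerate}
The last assertion is usually stated for a general $\sigma$. It follows for all
$\sigma$ by passing to the closure of a chamber.

By a stable object of $\D(C)$ we mean a shift of a stable bundle or of $\cO_c$,
$c\in C$. For $\tau\in\HH$, an object of rank $r$ and degree $d$ is given the central
charge $d-\tau r$. Then $\cO_c$ has phase $0$, and stable bundles have phases in
$(-1,0)$. Every primitive $(r,d)$ is the class of a stable object $S$ with a
linearization for $-1$: take one with determinant $\cO_C(d\,o)$. For such an $S$ and
$A\in\D(X)$, we denote by $A\boxtimes S\in\D(Y)$ the descent of
$\varpi^*A\boxtimes S$. Its class is $v(A)\otimes(r,d)$.
The group $T:=C\times\Pic^0(C)$ acts on isomorphism classes in $\D(W)$ by
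translations and twists.

\begin{prop}\label{prop:family}
There are a connected covering space $\cS\to\Stab^\dagger(X)\times\HH$ and a
continuous family over $\cS$ of stability conditions on $W$, invariant under $T$ and
$(\iota,-1)$. They descend to stability conditions $\fs$ on $Y$ with the central
charge \eqref{eq:Z} and with the support property for $\Gamma$. Moreover the following
hold for $\fs$ lying over $(\sigma,\tau)$.
\begin{enumerate}
\item[(1)] If $A$ is $\sigma$-stable and $S$ is stable, then $A\boxtimes S$ is
$\fs$-stable.
\item[(2)] If $\cM_\fs(v,w)^{ss}\neq\emptyset$, then
$\im\big(\langle\mho,v\rangle\overline{\langle\mho,w\rangle}\big)\ge0$.
\end{enumerate}
\end{prop}

The proof is given in the appendix. The group $\C$ acts on $\cS$ by rotating and
rescaling, and this does not change the semi-stable objects. We often use it to
make $Z_\fs(\gamma)$ a positive real number, which we write as $Z_\fs(\gamma)>0$.

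\begin{lem}\label{lem:near}
Assume that $Z_{\fs_0}(\gamma)>0$. Let $\cA:=\cP_{\fs_0}(0)$ be the abelian category
of $\fs_0$-semi-stable objects of phase $0$. Then the following hold for all $\fs$
near $\fs_0$.
\begin{enumerate}
\item[(1)] If $\cM_\fs(\gamma)^{ss}\ne\emptyset$, then
$\cM_{\fs_0}(\gamma)^{ss}\ne\emptyset$.
\item[(2)] If $E\in\cA$ and $Z_{\fs_0}(E)\le Z_{\fs_0}(\gamma)$, then the
$\fs$-stable factors of $E$ belong to $\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
By the support property, the $\fs_0$-semi-stable objects of mass at most
$2Z_{\fs_0}(\gamma)$ have finitely many classes. Take $0<\epsilon<1/8$ such that none
of them has a phase in $[-\epsilon,\epsilon]\setminus\{0\}$. Then every
$F\in\cP_{\fs_0}([-\epsilon,\epsilon])$ with $\re Z_{\fs_0}(F)\le Z_{\fs_0}(\gamma)$
belongs to $\cA$. For $\fs$ close to $\fs_0$, this applies to an even shift of an
object as in (1) and to the factors in (2).
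\end{proof}

\begin{lem}\label{lem:finite}
Let $G\in\D(W)$ be an object whose isomorphism class is fixed by $\Pic^0(C)$. Then $G$
is supported on finitely many fibers of $q:W\to C$. In particular no non-zero object
is fixed by all of $T$.
\end{lem}

\begin{proof}
For a line bundle $L$ pulled back from $\wt X$, the sheaf $q_*(H^k(G)\otimes L)$ is
fixed by $\Pic^0(C)$. Taking determinants, we see that its rank is $0$. We get the
claim by choosing $L$ sufficiently ample on $\wt X$.
\end{proof}

\section{Stable objects on the surface}

The stability conditions on $X$ which we shall meet are not general. So we need a
criterion for the existence of stable objects at such points.

\begin{prop}\label{prop:surface}
Let $\sigma\in\Stab^\dagger(X)$, and let $P$ be the plane spanned by $\re\mho$ and
$\im\mho$. Assume that $x\in\Lambda$ satisfies
\begin{enumerate}
\item[(i)] $|x^\perp|^2<|x^P|$, and
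\item[(ii)] $|y^P|\ge3$ for all $y\in\Lambda$ with $\langle y^2\rangle\ge-2$ and
$y^P\in\R_{>0}\,x^P$.
\end{enumerate}
Then there is a $\sigma$-stable object with the Mukai vector $x$.
\end{prop}

\begin{proof}
We set $t:=|x^P|$. By (i), $\langle x^2\rangle>t^2-t>-1$. Hence (ii) applies to $x$,
so that $t\geq3$ and $\langle x^2\rangle>0$. Thus $\cM_\sigma(x)^{ss}\neq\emptyset$.
By deformation theory, its dimension at a point $A$ is at least
$-\chi(A,A)=\langle x^2\rangle$. We shall show that the properly semi-stable locus has
a smaller dimension.

Consider the stack of Jordan--H\"older filtrations $0=A_0\subset\dots\subset A_n=A$,
$n\ge2$, whose factors $B_k$ have Mukai vectors $y_k$. There are finitely many choices
of $(y_1,\dots,y_n)$. By Serre duality and stability,
$\ext^2(B_k,B_l)=\hom(B_l,B_k(K_X))\le1$ for all $k,l$. Hence
$\langle y_k^2\rangle\ge-2$, and the stack of the $B_k$ has dimension at most
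$\langle y_k^2\rangle+1$. The stack of extensions of a fixed $B_k$ by a fixed $A_{k-1}$
has dimension
$$
\ext^1(B_k,A_{k-1})-\hom(B_k,A_{k-1})\le\sum_{l<k}(\langle y_l,y_k\rangle+1).
$$
Therefore the stack of filtrations, and hence its image in $\cM_\sigma(x)^{ss}$, has
dimension at most
\begin{equation}\label{eq:dim}
\langle x^2\rangle-\sum_{l<k}\langle y_l,y_k\rangle+\frac{n(n+1)}2 .
\end{equation}
We set $t_k:=|y_k^P|$. Since the $B_k$ have the same phase, $\sum_k t_k=t$, and
$t_k\geq3$ by (ii). As $\langle y_k^2\rangle\le t_k^2$, we get
\begin{align*}
2\sum_{l<k}\langle y_l,y_k\rangle
&=\langle x^2\rangle-\sum_k\langle y_k^2\rangle>\sum_kt_k(t-t_k)-t\\
&\ge(3n-4)t\ge3n(3n-4)>n(n+1).
\end{align*}
So \eqref{eq:dim} is less than $\langle x^2\rangle$.
\end{proof}

\section{Attractor flows}

\subsection{Flow lines}

For $\gamma=(v,w)\in\Gamma_\R$ and $\tau\in\HH$, we set $\mho_\gamma:=w-\bar\tau v$.
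Let $Z_\gamma$ be the function \eqref{eq:Z} associated to $(\mho_\gamma,\tau)$.
By \eqref{eq:chi},
\begin{equation}\label{eq:attr}
\im Z_\gamma(g)=\im\tau\cdot\chi(g,\gamma),\qquad g\in\Gamma_\R .
\end{equation}
We note that $\gamma$ is positive if and only if $\mho_\gamma\in P^+$.

\begin{defn}
A \emph{flow line} for $\gamma$ is a path $\fs_t$ in $\cS$, defined on a subinterval
of $[0,1]$ containing $0$, such that $\tau$ is constant, $Z_{\fs_t}(\gamma)>0$ and
$$
\mho_t=(1-t)\mho_0+t\,\mho_\gamma .
$$
\end{defn}

\begin{lem}\label{lem:line}
Let $\gamma$ be positive.
\begin{enumerate}
\item[(1)] $Z_\fs(\gamma)\ne0$ for all $\fs\in\cS$.
\item[(2)] If $Z_\fs(\gamma)>0$, then every neighborhood of $\fs$ contains the initial
point of a flow line defined on $[0,1)$, with the same $\tau$. This line extends to
$[0,1]$ if $\mho_\gamma\in P_0^+$.
\end{enumerate}
\end{lem}

\begin{proof}
We write $\mho=a_1+ia_2$ and $\mho_\gamma=b_1+ib_2$, and set
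$M:=(\langle a_k,b_l\rangle)$. In signature $(2,10)$ no vector of positive square is
orthogonal to a positive definite plane, so $\det M\ne0$. Since $P^+$ is connected,
$\det M>0$. We have
$$
Z_\fs(\gamma)=\langle\mho,\overline{\mho_\gamma}\rangle
=\operatorname{tr}M+i(M_{21}-M_{12}).
$$
A symmetric matrix of trace $0$ has a non-positive determinant. Hence (1) holds.

If $Z_\fs(\gamma)>0$, then $M$ is symmetric and positive definite. So the Gram matrix
of the two vectors $(1-t)a_k+tb_k$ is positive definite for $0\le t\le1$, and the
segment from $\mho$ to $\mho_\gamma$ lies in $P^+$. On this segment $Z(\gamma)>0$.
It lies in the real hyperplane
$H:=\{\mho'\mid\im\langle\mho',\overline{\mho_\gamma}\rangle=0\}$ of $\Lambda_\C$.
For $\delta$ as in (S1), $H\cap\delta^\perp$ has real codimension $2$ in $H$, because
$\mho_\gamma$ is not a multiple of a real vector. If the segment meets $\delta^\perp$
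at some $t<1$, then $\mho$ belongs to the proper subspace
$(H\cap\delta^\perp)+\R\mho_\gamma$ of $H$. We avoid these countably many subspaces by
moving $\mho$ slightly in $H$. Then we lift the segment to $\cS$ by (S1) and
Proposition \ref{prop:family}.
\end{proof}

By Lemma \ref{lem:near} (1) and Lemma \ref{lem:line} (1), the set of $\fs$ with
$\cM_\fs(\gamma)^{ss}\neq\emptyset$ is closed for every positive $\gamma\in\Gamma$.

\subsection{Crossing walls}

The next lemma is the place where we use the elliptic curve to move objects.

\begin{lem}\label{lem:distinct}
If $\cM_\fs(\gamma)^{ss}\ne\emptyset$, then it contains an object whose stable factors
are mutually non-isomorphic.
\end{lem}

\begin{proof}
The functors $\pi^*$ and $\pi_*$ are exact on semi-stable objects of a fixed phase.
Let $F$ be a stable object on $Y$. A stable subobject $G$ of $\pi^*F$ gives a
surjection $\pi_*G\to F$, and hence a surjection
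$G\oplus(\iota,-1)^*G\to\pi^*F$. So $\pi^*F$ is polystable. Its factors are mutually
non-isomorphic, since $\dim\End(\pi^*F)=\hom(F,\pi_*\pi^*F)\le2$.

Take a polystable object $E$ of class $\gamma$, and suppose that $F^{\oplus2}$ is a
summand of $E$. For $a\in T$, we set $F_a:=\pi_*(a\cdot\pi^*F)$. Then
$$
\pi^*F_a\cong(a\cdot\pi^*F)\oplus((-a)\cdot\pi^*F).
$$
Thus $F_a$ is semi-stable, with the class and the phase of $F^{\oplus2}$.
We want to choose $a$ such that $(na)\cdot G\not\cong G'$ for $n=\pm1,2$ and all stable
factors $G,G'$ of $\pi^*E$. By Lemma \ref{lem:finite} and the divisibility of $T$, each
of these conditions excludes at most a coset of a proper subgroup, and every proper
subgroup has infinite index. By Neumann's lemma, finitely many such cosets do not cover
$T$. So we can choose $a$.

Then the stable factors of $\pi^*F_a$ are mutually non-isomorphic and do not occur in
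$\pi^*E$. Hence those of $F_a$ are mutually non-isomorphic and do not occur in $E$.
We replace $F^{\oplus2}$ by their direct sum. This lowers the number of repetitions, so
the claim follows by induction.
\end{proof}

\begin{thm}\label{thm:flow}
Let $\gamma\in\Gamma$, and let $\fs_t$ $(0\le t\le t_1<1)$ be a flow line for $\gamma$.
If $\cM_{\fs_{t_1}}(\gamma)^{ss}\neq\emptyset$, then
$\cM_{\fs_0}(\gamma)^{ss}\neq\emptyset$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:near} (1), there is a smallest $t$ with
$\cM_{\fs_t}(\gamma)^{ss}\ne\emptyset$. Assume that $t>0$. We set
$\cA:=\cP_{\fs_t}(0)$ and $\fs':=\fs_{t'}$, where $t'<t$ is so close to $t$ that
Lemma \ref{lem:near} applies. We have $Z_{\fs'}=aZ_{\fs_t}-bZ_\gamma$ with $a,b>0$.
By \eqref{eq:attr},
\begin{equation}\label{eq:sign}
\im Z_{\fs'}(G)=-b\im\tau\cdot\chi(G,\gamma),\qquad G\in\cA .
\end{equation}

By Lemma \ref{lem:distinct}, there are mutually non-isomorphic simple objects
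$F_1,\dots,F_n$ of $\cA$ whose classes add up to $\gamma$. On the objects of $\cA$ with
exactly these composition factors, the $\fs'$-mass takes finitely many values.
Let $E$ be one of minimal $\fs'$-mass. Let $G_1,\dots,G_m\in\cA$ be its $\fs'$-stable
factors, and $\phi_1,\dots,\phi_m$ their phases.

We claim that $\Ext^1(G_k,G_l)=0$ if $\phi_k>\phi_l$. Suppose that
$0\to G_l\to G\to G_k\to0$ does not split. The $\fs'$-phases of $G$ lie in
$[\phi_l,\phi_k]$. The value $\phi_k$ does not occur, since a stable subobject of this
phase would map isomorphically to $G_k$. Let $\ell:\C\to\R$ be the real linear form
with $\ell(e^{i\pi\phi_k})=\ell(e^{i\pi\phi_l})=1$. Then $\ell(e^{i\pi\phi})>1$ for
$\phi_l<\phi<\phi_k$, and $G$ has a factor with such a phase. So the mass of $G$ is
less than $\ell(Z_{\fs'}(G))$, which is the mass of $G_k\oplus G_l$. The direct sum of
$G$ and the remaining factors then contradicts the choice of $E$. This proves the claim.

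For $k\neq l$, the objects $G_k$ and $G_l$ have no common composition factor in $\cA$.
So there is no non-zero homomorphism in either direction. By Serre duality and the claim,
$$
\chi(G_k,G_l)=\ext^1(G_l,G_k)-\ext^1(G_k,G_l)\ge0\quad\text{ if }\phi_k>\phi_l .
$$
Let $G_+$ be the direct sum of the $G_k$ with $\phi_k>0$. As $E$ is not
$\fs'$-semi-stable and $Z_{\fs'}(\gamma)>0$, we have $\im Z_{\fs'}(G_+)>0$.
On the other hand, $\chi(G_+,G_+)=0$ gives $\chi(G_+,\gamma)\ge0$.
This contradicts \eqref{eq:sign}.
\end{proof}

\begin{cor}
Let $\fs_t$ $(0\le t<1)$ be a flow line for $\gamma\in\Gamma$. Then
$\cM_{\fs_0}(\gamma)^{ss}\ne\emptyset$ if and only if
\begin{enumerate}
\item[(i)] there is an object of class $\gamma$ which is $\fs_t$-stable for all $t$, or
\item[(ii)] for some $t$, there are two non-zero $\fs_t$-semi-stable objects of the same
phase whose classes add up to $\gamma$.
\end{enumerate}
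\end{cor}

\begin{proof}
A semi-stable object at $\fs_0$ either satisfies (i) or is properly semi-stable at the
first $t$ where it is not stable. The converse follows from Theorem \ref{thm:flow}.
\end{proof}

\section{Existence}

\subsection{Admissible classes}

Let $\gamma=(v,w)\in\Gamma$ be positive, and set $P:=\R v+\R w$. Let $N$ be the index
of $\Z v+\Z w$ in $\Lambda\cap P$, and $\mu$ the covering radius of the definite lattice
$\Lambda\cap P^\perp$. By the reduction theory of binary forms, there is a non-obtuse
triangle with vertices $p_1,p_2,p_3=0$ such that $p_1,p_2$ is a basis of
$\Lambda\cap P$. Let $L$ be the length of its longest side. We set
$$
\lambda_k:=\langle p_k-p_{k+1},\,p_k-p_{k+2}\rangle\ge0\quad(k\in\Z/3\Z),\qquad
\lambda:=\min_k\lambda_k .
$$

\begin{defn}\label{defn:adm}
The class $\gamma$ is \emph{admissible} if, for such a triangle,
\begin{enumerate}
\item[(a)] $\lambda\ge6$ and $\lambda>N\mu^2L$, and
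\item[(b)] no non-zero $y\in\Lambda$ with $\langle y^2\rangle\ge-2$ and $|y^P|<3$ is
orthogonal to a side.
\end{enumerate}
\end{defn}

By (b), no $\delta$ as in (S1) is orthogonal to $P$. Hence $\mho_\gamma\in P_0^+$ for
an admissible $\gamma$ and every $\tau$.

\begin{prop}\label{prop:three}
Let $\gamma$ be admissible, and let $\fs_1\in\cS$ be a point with the central charge
$Z_\gamma$. Then there are $\fs_1$-stable objects $F_1,F_2,F_3$ of phase $0$ whose
classes add up to $\gamma$ and which satisfy
\begin{equation}\label{eq:cycle}
\chi(F_1,F_2)=\chi(F_2,F_3)=\chi(F_3,F_1)=-m,\qquad m\ge2 .
\end{equation}
\end{prop}

\begin{proof}
We write $\gamma=p_1\otimes e_1+p_2\otimes e_2$ and set $e_3:=-e_1-e_2$. Then
$|\det(e_k,e_{k+1})|=N$. Since $\Lambda\cap P$ is primitive in the unimodular lattice
$\Lambda$, there is $h\in\Lambda$ with
$$
\langle h,p_1\rangle=\langle h,p_2\rangle=\langle p_1,p_2\rangle .
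$$
Adding a vector of $\Lambda\cap P^\perp$, we may assume that $|h^\perp|\le\mu$.
We set $y_k:=p_k-h$. Then $y_k$ is orthogonal to $p_{k+1}-p_{k+2}$, that is, $h^P$ is
the orthocenter. Moreover
$$
\gamma=g_1+g_2+g_3,\qquad g_k:=y_k\otimes e_k .
$$
By the orthogonality relations, $\langle y_k,p_k-p_l\rangle=\lambda_k$ for $l\neq k$.
In particular $|y_k^P|\ge\lambda/L$, and
$$
(\langle y_k,v\rangle,\langle y_k,w\rangle)=\sum_l\langle y_k,p_l\rangle e_l=\lambda_ke_k .
$$
With $e_k=(r_k,d_k)$, we get
$$
Z_\gamma(g_k)=\langle w-\bar\tau v,y_k\rangle(d_k-\tau r_k)=\lambda_k|d_k-\tau r_k|^2>0 .
$$
So $\chi(g_k,\gamma)=0$ by \eqref{eq:attr}, and $\chi(g_k,g_{k+1})$ is independent of $k$.

The products $\langle y_k^P,y_l^P\rangle$ $(k\ne l)$ have a common value $c$, and
$|y_k^P|^2=c+\lambda_k$. The Gram determinant of three vectors in a plane vanishes, which
gives $-c=(\sum_k\lambda_k^{-1})^{-1}\ge\lambda/3\ge2$. Therefore
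$$
|\chi(g_1,g_2)|=N(-c+|h^\perp|^2)\ge2 .
$$

We write $e_k=n_ke_k'$ with $e_k'$ primitive and $1\le n_k\le N$, and set $x_k:=n_ky_k$.
By (a),
$$
|x_k^\perp|^2\le n_kN\mu^2<n_k\lambda/L\le|x_k^P| .
$$
A vector $y$ with $y^P\in\R_{>0}\,x_k^P$ is orthogonal to a side. So by (b), both
conditions of Proposition \ref{prop:surface} hold for $x_k$ and the stability condition
$\sigma$ under $\fs_1$. Let $A_k$ be a $\sigma$-stable object with $v(A_k)=x_k$, and $S_k$
a linearized stable object of class $e_k'$. By Proposition \ref{prop:family} (1),
$A_k\boxtimes S_k$ is an $\fs_1$-stable object of class $g_k$. Let $F_k$ be its even shift
of phase $0$. Reversing the numbering if necessary, we get \eqref{eq:cycle}.
\end{proof}

\begin{prop}\label{prop:attractor}
In the situation of Proposition \ref{prop:three}, $\cM_\fs(\gamma)^{ss}\neq\emptyset$ for
all $\fs$ near $\fs_1$. It contains a stable object if no $Z_\fs(F_k)/Z_\fs(\gamma)$ is real.
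\end{prop}

\begin{proof}
We set $\theta(g):=\im(Z_\fs(g)/Z_\fs(\gamma))$ and $\theta_k:=\theta(F_k)$, so that
$\sum_k\theta_k=0$. After a cyclic permutation, we may assume that
$\theta_3\le0\le\theta_1$. By \eqref{eq:cycle}, the $F_k$ are mutually non-isomorphic
simple objects of $\cA:=\cP_{\fs_1}(0)$, and
$$
\ext^1(F_k,F_{k+1})=m+\ext^1(F_{k+1},F_k)\ge m .
$$
We shall construct $E\in\cA$ with the composition factors $F_1,F_2,F_3$.

Assume that $\Ext^1(F_1,F_3)=0$. Then $\ext^2(F_1,F_3)=\ext^1(F_3,F_1)=m$. For
$\alpha\in\Ext^1(F_1,F_2)$ and $\beta\in\Ext^1(F_2,F_3)$, the condition
$\beta\circ\alpha=0$ consists of $m$ bilinear equations on a product of two projective
spaces. This product has dimension at least $2m-2\geq m$. So there is a solution with
$\alpha\neq0$ and $\beta\ne0$. Let $G$ be the extension defined by $\beta$. Then $\alpha$
lifts to $\Ext^1(F_1,G)$, and we let $E$ be the corresponding extension. Neither $G$ nor
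$E/F_3$ splits, so the only proper non-zero subobjects of $E$ are $F_3$ and $G$. The values
of $\theta$ on them are $\theta_3$ and $-\theta_1$.

Assume that $\Ext^1(F_1,F_3)\neq0$. If $\theta_2\le0$, then we take an extension
$$
0\to F_2\oplus F_3\to E\to F_1\to0
$$
with both components non-zero. Its proper subobjects lie in $F_2\oplus F_3$.
If $\theta_2>0$, then we take an extension
$$
0\to F_3\to E\to F_1\oplus F_2\to0
$$
with both components non-zero. Its non-zero subobjects contain $F_3$.

In each case $\theta\le0$ on all proper non-zero subobjects of $E$, with strict
inequality if no $\theta_k$ vanishes. By Lemma \ref{lem:near} (2), the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Let $\fs\in\cS$. By Lemma \ref{lem:line}, we may assume that $Z_\fs(\gamma)>0$, and there
are flow lines $\fs_t$ $(0\le t\le1)$ with $\fs_0$ arbitrarily close to $\fs$.
By Proposition \ref{prop:attractor}, $\cM_{\fs_t}(\gamma)^{ss}\ne\emptyset$ for $t$ close
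to $1$. By Theorem \ref{thm:flow}, $\cM_{\fs_0}(\gamma)^{ss}\ne\emptyset$. Hence
$\cM_\fs(\gamma)^{ss}\ne\emptyset$ by Lemma \ref{lem:near} (1).

If $g\in\Gamma\setminus\Q\gamma$, then $Z_\fs(g)/Z_\fs(\gamma)$ is a non-constant
holomorphic function on $\cS$. So it is not real for a very general $\fs$. For such an
$\fs$, a semi-stable object of the primitive class $\gamma$ is stable.
\end{proof}

\subsection{Counting admissible classes}

\begin{prop}\label{prop:density}
Let $B\subset\cC$ be a compact set. Then the number of classes $\gamma\in\Gamma\cap RB$
which are not admissible is $o(R^{24})$ as $R\to\infty$.
\end{prop}

\begin{proof}
We identify $\Lambda$ with $\Z^{12}$ as a group and use the standard Euclidean norm on it.
For $\gamma\in RB$, the plane $P$ stays in a compact set. So the norms
$(|y^P|^2+|y^\perp|^2)^{1/2}$ are uniformly equivalent to the standard one.

(i) {\it The index.} View $\gamma$ as twelve vectors of length $O(R)$ in $\Z^2$. They
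generate a sublattice of index $N=O(R^2)$. There are at most $N^2$ sublattices of index
$N$, and each of them has $O(R^2/N+R)$ vectors of length $O(R)$. Hence the number of
$\gamma$ with $N>N_0$ is $O(R^{24}N_0^{-9}+R^{18})$. It is therefore enough to treat the
classes with $N\le N_0$ for a fixed $N_0$. From now on the constants may depend on $N_0$.

(ii) {\it The triangle.} Since $N(\Lambda\cap P)\subset\Z v+\Z w$, the sides have length
at least $cR$ for a constant $c>0$. The triangle is non-obtuse and has area $O(R^2)$, so
$L=O(R)$. Hence the matrix expressing $p_1,p_2$ by $v,w$ has bounded entries and bounded
denominators, and it belongs to a finite set. For each such matrix, $\lambda_k$ is a
non-zero quadratic form in $\gamma$, whose zero set has measure zero. So
$\lambda\ge R^{11/6}$ with $o(R^{24})$ exceptions.

(iii) {\it Short vectors.} The non-zero vectors $y$ with $\langle y^2\rangle\ge-2$ and
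$|y^P|<3$ belong to a finite set independent of $R$. For each of them and each matrix in
(ii), orthogonality to a side is a non-trivial linear condition on $\gamma$. So (b) holds
with $O(R^{23})$ exceptions.

(iv) {\it The covering radius.} Assume that $\mu>R^{1/3}$. By the transference theorem
\cite[Ch.~XI]{Ca}, the dual lattice of $\Lambda\cap P^\perp$ has a non-zero vector of
length $O(R^{-1/3})$. As $\Lambda$ is unimodular, this vector is $y^\perp$ for some
$y\in\Lambda$. Subtracting an element of $\Z v+\Z w$, we may assume that $y$ has length
$O(R)$. Then $v$ and $w$ lie in the primitive sublattice
$\Lambda':=\Lambda\cap(P+\R y)$ of rank $3$, whose covolume $D$ is $O(R^{5/3})$.
Since $\Lambda'$ contains three independent vectors of length $O(R)$, it has $O(R^3/D)$
vectors of length $O(R)$. By Schmidt \cite{Sch}, the number of primitive sublattices of
$\Z^{12}$ of rank $3$ and covolume at most $D$ is $O(D^{12})$. Summing $D^{12}(R^3/D)^2$
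over dyadic values of $D$, we see that $\mu\le R^{1/3}$ with $O(R^{68/3})$ exceptions.

For the remaining classes, $N\mu^2L=O(R^{5/3})$ and $\lambda\ge R^{11/6}$. So (a) holds
for large $R$.
\end{proof}

The cone $\cC$ is open and non-empty, and its boundary has measure zero. Hence
Proposition \ref{prop:density} implies Theorem \ref{thm:main} (2).

\subsection{General classes}

\begin{proof}[Proof of Theorem \ref{thm:large}]
By compactness, it is enough to treat a neighborhood of one point $(\xi,\fs)\in\cK$.
We set $\theta:=\im(Z_\fs(\;\cdot\;)/Z_\fs(\xi))$. By \eqref{eq:attr},
$\theta=\chi(\;\cdot\;,\xi_0)$ for a non-zero $\xi_0\in\Pi_\fs$. Since $\xi\notin\Pi_\fs$,
the forms $\theta$ and $\chi(\;\cdot\;,\xi)$ are linearly independent. Both vanish at
$\xi$. Let $B\subset\cC$ be a closed ball with the center $\xi/2$. Then there is an
interior point $\eta$ of $B$ with $\theta(\eta)>0>\chi(\eta,\xi)$. Take open neighborhoods
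$U_1,U_2,U_3$ of $\eta,\xi,\fs$ such that
$$
\im\frac{Z_{\fs'}(\eta')}{Z_{\fs'}(\xi')}>0>\chi(\eta',\xi'),\qquad
\eta'\in B,\quad\xi'-\eta'\in B
$$
for all $(\eta',\xi',\fs')\in U_1\times U_2\times U_3$.

Let $\gamma\in\Gamma\cap RU_2$ and $\fs'\in U_3$. The number of lattice points in $RU_1$
is at least a constant times $R^{24}$. By Proposition \ref{prop:density}, if $R$ is larger
than a constant independent of $\gamma$, then there is $\gamma_1\in\Gamma\cap RU_1$ such
that $\gamma_1$ and $\gamma_2:=\gamma-\gamma_1$ are both admissible.

We normalize $\fs'$ by $Z_{\fs'}(\gamma)>0$, and take a flow line $\fs_t$ $(0\le t<1)$ for
$\gamma$ with $\fs_0$ close to $\fs'$. The affine function $\im Z_{\fs_t}(\gamma_1)$ is
positive at $t=0$, and by \eqref{eq:attr} it is negative near $t=1$. So it vanishes at some
$t_1<1$. Then $Z_{\fs_{t_1}}$ is real on the segment from $\gamma_1$ to $\gamma_2$. This
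segment lies in $RB\subset\cC$, so $Z_{\fs_{t_1}}$ has no zero on it by
Lemma \ref{lem:line} (1). Thus $Z_{\fs_{t_1}}(\gamma_1)$ and $Z_{\fs_{t_1}}(\gamma_2)$ are
positive. By Theorem \ref{thm:main} (1), both classes are represented by
$\fs_{t_1}$-semi-stable objects of phase $0$. Their direct sum has the class $\gamma$.
By Theorem \ref{thm:flow} and Lemma \ref{lem:near} (1),
$\cM_{\fs'}(\gamma)^{ss}\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
By Proposition \ref{prop:family} (2), the function
$\Delta(\mho):=\im(\langle\mho,v\rangle\overline{\langle\mho,w\rangle})$ is non-negative
on $P_0^+$, and hence on $P^+$. It is not identically zero, as $v$ and $w$ are independent.
Suppose that $\R v+\R w$ contains a vector of negative square. The reflection in this
vector preserves $P^+$ and reverses the orientation of $\R v+\R w$. So it changes the sign
of $\Delta$, which is a contradiction. Thus the non-degenerate plane $\R v+\R w$ is
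positive definite, and one of the vectors $w\pm iv$ lies in $P^+$. Since
$\Delta(w-iv)=\langle v,w\rangle^2-\langle v^2\rangle\langle w^2\rangle<0$, it is $w+iv$.
\end{proof}

\section{Appendix}

We shall deduce Proposition \ref{prop:family} from the existence theorem of Liu.
Products with curves are also studied in \cite{LMPSZ}, and we claim no novelty for the
existence of these stability conditions. We include a proof because we need the family
over all of $\Stab^\dagger(X)\times\HH$. The use of the group $T$ follows \cite{FLZ}, and
the inequality in Lemma \ref{lem:delta} appears in \cite{Liu}.

Let $\wt\Lambda$ be the algebraic Mukai lattice of $\wt X$, with a fixed norm. Let
$p:W\to\wt X$ be the projection, and $i_c:\wt X\to W$ the fiber over $c\in C$. An object
$E\in\D(W)$ has the class
$(v,w)=(v(\mathbf Li_o^*E),v(\mathbf Rp_*E))\in\wt\Lambda^{\oplus2}$. From now on all
functors are derived. A locally finite stability condition $\wt\sigma=(\wt Z,\wt\cP)$ on
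$W$ is \emph{of type} $(Z,\tau)$ if $\wt Z=Z(w)-\tau Z(v)$, where
$Z\in\Hom(\wt\Lambda,\C)$ and $\tau\in\HH$. We call $Z$ rational if its values lie in
$\Q+i\Q$. We need the following results.
\begin{enumerate}
\item[(A1)] (Liu \cite{Liu}.) Let $\sigma$ be a stability condition on $\wt X$ with the
support property and a rational central charge $Z$. A tilt of the Abramovich--Polishchuk
heart defines a stability condition of type $(Z,i)$ on $W$, whose heart contains
$i_{o*}\cP_\sigma((0,1])$. The construction is canonical, so the result is
$(\iota,-1)$-invariant if $\sigma$ is $\iota$-invariant.
\item[(A2)] (Polishchuk \cite[sect.~3.5]{Po}.) A numerical locally finite stability
condition on $W$ is invariant under the connected group $T$.
\item[(A3)] (Bridgeland \cite[Lem.~6.4]{Br}.) Two stability conditions with the same
central charge coincide if the distance of their slicings is less than $1$.
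\item[(A4)] (\cite[Prop.~A.5]{BMS}.) If a stability condition has the support property
for a quadratic form $Q$, then it deforms uniquely, keeping this property, over every
simply connected set of central charges on whose kernels $Q$ is negative definite.
\end{enumerate}

\begin{lem}\label{lem:res}
Let $\wt\sigma$ be of type $(Z,\tau)$. Then there is a stability condition
$\sigma=(Z,\cP)$ on $\wt X$ such that, for every stable $S\in\D(C)$, an object $A$ is
$\sigma$-(semi-)stable of phase $\phi$ if and only if $A\boxtimes S$ is
$\wt\sigma$-(semi-)stable of phase $\phi+\phi(S)$.
\end{lem}

We call $\sigma$ the \emph{restriction} of $\wt\sigma$.

\begin{proof}
We set $\cP_S(\phi):=\{A\mid A\boxtimes S\in\wt\cP(\phi+\phi(S))\}$. We first take
$S=\cO_o$. Let $A\in\D(\wt X)$, and let $F$ be a stable factor of $i_{o*}A$. By (A2), the
divisible group $\Pic^0(C)$ permutes these finitely many factors, so it fixes $F$.
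By Lemma \ref{lem:finite}, the indecomposable object $F$ is supported over one point $c$.
A local parameter at $c$ acts on $F$ nilpotently, and hence by zero. Therefore
$i_{c*}i_c^*F\cong F\oplus F[1]$. Applying $i_{c*}p_*$ and using
$p_*i_{c*}=\operatorname{id}$, we get
$$
F\oplus F[1]\cong i_{c*}p_*F\oplus i_{c*}p_*F[1].
$$
So $F\cong i_{c*}p_*F$ by the Krull--Schmidt theorem. By (A2), $i_{o*}p_*F$ is stable of
the same phase. Thus $p_*$ sends the filtration of $i_{o*}A$ by its stable factors to a
filtration of $A$, whose factors become stable of non-increasing phases under $i_{o*}$.
Since $i_{o*}$ is faithful, $\cP:=\cP_{\cO_o}$ is a slicing, and the assertion holds for
$S=\cO_o$.

Any stable $S$ is the image of $\cO_o$ under an autoequivalence of $\D(C)$. So the same
argument applies to $\cP_S$, and it remains to show that $\cP_S=\cP$. By (A2) we may
assume that $S$ is a bundle, of phase $-\psi\in(-1,0)$. Since $\Hom(S,\cO_o)$ and
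$\Hom(\cO_o,S[1])$ are non-zero, the K\"unneth formula gives
$\cP_S(\phi)\subset\cP([\phi-\psi,\phi+1-\psi])$. Now we apply (A3).
\end{proof}

The distance of two restrictions is at most that of the original slicings. By (A3), a
deformation of $\wt\sigma$ through stability conditions of types $(Z',\tau')$ therefore
restricts to the deformation of $\sigma$ with the central charges $Z'$.

Let $E$ be $\wt\sigma$-semi-stable of phase $\phi$. For a stable bundle $S$ on $C$, we set
$M_S:=p_*(E\otimes q^*S^\vee)$. We have $\Hom(A,M_S)=\Hom(A\boxtimes S,E)$ and
$\Hom(M_S,A)=\Hom(E,A\boxtimes S[1])$. So Lemma \ref{lem:res} implies
\begin{equation}\label{eq:window}
M_S\in\cP([\phi-\phi(S)-1,\,\phi-\phi(S)]).
\end{equation}

\begin{lem}\label{lem:delta}
$\Delta(E):=\im(Z(v)\overline{Z(w)})\ge0$ for every $\wt\sigma$-semi-stable object $E$.
\end{lem}

\begin{proof}
Otherwise $\rho:=Z(w)/Z(v)\in\HH$. If $S$ has rank $r$ and slope $s$, then
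$Z(M_S)=rZ(v)(\rho-s)$. By \eqref{eq:window}, the number $(\rho-s)(s-\tau)/(\rho-\tau)$ has
a non-positive imaginary part. Its inverse is $(\rho-s)^{-1}-(\tau-s)^{-1}$. Hence
$$
\frac{\im\rho}{|\rho-s|^2}\le\frac{\im\tau}{|\tau-s|^2}
$$
for all $s\in\Q$. The two sides have the same integral over $\R$, so they are equal.
Then $\rho=\tau$, which contradicts $\wt Z(E)\ne0$.
\end{proof}

For $\sigma$ with the support property, let $c(\sigma)$ be the smallest constant with
$\|v(A)\|\le c(\sigma)m_\sigma(A)$ for all $A$, where $m_\sigma$ is the mass. It depends
continuously on $\sigma$ by \cite[Prop.~8.1]{Br}.

\begin{lem}\label{lem:support}
Let $\wt\sigma$ be of type $(Z,\tau)$, and assume that its restriction $\sigma$ has the
support property. Assume that $Z$ is rational or that $\wt\sigma$ has the support property
for $\wt\Lambda^{\oplus2}$. Then every $\wt\sigma$-semi-stable object $E$ satisfies
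$$
\|v\|\le\frac{c(\sigma)}{\im\tau}\,|\wt Z(E)|,\qquad
\|w\|\le\frac{c(\sigma)|\tau|}{\im\tau}\,|\wt Z(E)| .
$$
\end{lem}

\begin{proof}
The Fourier--Mukai transform of $C$ replaces $(v,w)$, $\tau$ and $\wt Z$ by $(w,-v)$,
$-1/\tau$ and $\wt Z/\tau$, after the action of $\C$. By Lemma \ref{lem:res}, it keeps the
restriction. So it is enough to prove the first inequality. We may also assume that $Z$ is
rational: in the other case, a stable object remains stable under a small deformation to a
rational $Z$, and we pass to the limit.

The quadratic form $\Delta$ on the lattice $Z(\wt\Lambda)^{\oplus2}$ takes discrete values,
and
\begin{equation}\label{eq:delta}
4\im\tau\cdot\Delta=|\wt Z|^2-|Z(w)-\bar\tau Z(v)|^2 .
\end{equation}
Thus $\Delta$ is negative definite on $\ker\wt Z$ for every $\tau\in\HH$. By
Lemma \ref{lem:delta} and (A4), $\wt\sigma$ deforms to stability conditions $\wt\sigma_u$ of
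types $(Z,\re\tau+iu)$, $u>0$. All of them have the restriction $\sigma$. The function
\begin{equation}\label{eq:mono}
\frac{|\wt Z_u(E)|^2}{u^2}
=\frac{|Z(w)-\re\tau\cdot Z(v)|^2}{u^2}+\frac{2\Delta(E)}{u}+|Z(v)|^2
\end{equation}
is non-increasing in $u$. We prove the inequality for all $\wt\sigma_u$ by induction on
$\Delta(E)$.

Assume that $E$ becomes unstable as $u$ increases, and let $u'$ be the upper end of the
interval on which it stays semi-stable. The classes in $Z(\wt\Lambda)^{\oplus2}$ of its
$\wt\sigma_{u'}$-stable factors $E_k$ are not all proportional, since otherwise $E$ would
stay semi-stable beyond $u'$. By \eqref{eq:delta} and $\Delta(E_k)\ge0$, we get
$\sum_k\Delta(E_k)<\Delta(E)$. So the inequality holds for each $E_k$ at $u'$. We get it for
$E$ by summing and using \eqref{eq:mono}.

Assume that $E$ stays semi-stable as $u\to\infty$. Its phase converges, and the phase of
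each line bundle on $C$ tends to $-1/2$. After a rotation, we may assume that the phase of
$E$ also tends to $-1/2$. Then $Z(v)\in\R_{\ge0}$. By \eqref{eq:window},
$$
M_n:=p_*(E\otimes q^*\cO_C(n\,o))\in\cP([-1,0]),\qquad n\in\Z .
$$
Its Mukai vector is $w+nv$. So the sum of $|\im Z|$ over its stable factors is $|\im Z(w)|$.
Let $H^k$ denote cohomology for the heart $\cP((-1/2,1/2])$, on which $\re Z\ge0$. Then
$H^k(M_n)=0$ for $k\neq0,1$. For $n\ge2$, an exact sequence
$$
0\to\cO_C(-n\,o)\to\cO_C^{\oplus2}\to\cO_C(n\,o)\to0
$$
shows that $H^1(M_n)$ is a quotient of $H^1(M_0)^{\oplus2}$. Hence
$$
m_\sigma(M_n)\le\re Z(M_n)+2\re Z(H^1(M_n))+|\im Z(w)|=n|Z(v)|+O(1).
$$
Letting $n\to\infty$ in $\|w+nv\|\le c(\sigma)m_\sigma(M_n)$, we get
$\|v\|\le c(\sigma)|Z(v)|$. The claim follows from \eqref{eq:mono}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:family}]
By (S2) we regard the points of $\Stab^\dagger(X)$ as stability conditions on $\wt X$.
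Let $\Sigma$ be the space of stability conditions on $W$ which have the support property
for $\wt\Lambda^{\oplus2}$, are of some type $(Z,\tau)$, and restrict to a point of
$\Stab^\dagger(X)$. By (A1) and Lemma \ref{lem:support}, $\Sigma$ contains an
$(\iota,-1)$-invariant point $\wt\sigma_0$. By Lemma \ref{lem:support}, the constant in the
support property of a point of $\Sigma$ is bounded by a continuous function of its image in
$\Stab^\dagger(X)\times\HH$. So over a small ball of the base, one quadratic form gives the
support property of all points of $\Sigma$ and is negative definite on all the kernels.
By (A4), every point over this ball extends to a unique section over it. Hence
$\Sigma\to\Stab^\dagger(X)\times\HH$ is a covering map.

Let $\cS$ be the connected component of $\wt\sigma_0$. The involution $(\iota,-1)$ is a deck
transformation which fixes $\wt\sigma_0$, so it fixes all of $\cS$. By \cite[Thm.~1.1]{MMS},
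the points of $\cS$ descend continuously to stability conditions on $Y$, for which $E$ is
semi-stable if and only if $\pi^*E$ is. The support property and \eqref{eq:Z} are inherited
from $W$. The invariance under $T$ is (A2), and (2) is Lemma \ref{lem:delta}.

We finally prove (1). A stable subobject $B$ of $\varpi^*A$ gives surjections
$\varpi_*B\to A$ and $B\oplus\iota^*B\to\varpi^*A$, so $\varpi^*A$ is polystable.
By Lemma \ref{lem:res}, $\pi^*(A\boxtimes S)$ is polystable. Hence a subobject of
$A\boxtimes S$ of the same phase has a retraction on $W$, and by averaging it has one on $Y$.
Since $\End(A\boxtimes S)=\End(A)=\C$, the object $A\boxtimes S$ is stable.
\end{proof}

\end{document}
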